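# Homotopy braids and links without claspers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graff used clasper calculus to construct and compute a faithful linear representation of the homotopy braid group. He also used it to classify 4-component links and algebraically split 5-component links up to link-homotopy. We give short algebraic proofs of these results. Both come down to the substitution $X_k\mapsto X_k+[X_k,X_i]$ in the ring of non-commutative polynomials without repeated variables.

## 1. Introduction

Two links, or two braids, are *link-homotopic* if one can be deformed into the other while distinct components stay disjoint. This relation is due to Milnor [M1], as are the two algebraic tools used below, the reduced free group and its expansion in non-commuting variables.

Goldsmith [Go] found a presentation of the group $\tilde B_n$ of braids up to link-homotopy, and Habegger and Lin [HL] showed that it acts faithfully on the reduced free group. Linear representations were studied by Humphries [Hum] and by Bardakov, Vershinin and Wu [BVW]. The first main result of Graff [Gr, Theorems 3.23, 3.26, 3.31] is an explicit faithful representation $\gamma$ of $\tilde B_n$. We reprove it as Theorems 3.2, 3.3 and 3.5.

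Graff's proof uses a commutator collecting process, clasper calculus and Yasuhara's normal form [Y]. As he remarks, injectivity can instead be deduced from the faithfulness theorem of [HL]. We use none of these. One short lemma gives the normal forms in both the reduced free group and the pure homotopy braid group, and $\gamma$ turns out to be the restriction of an action by ring automorphisms. Its matrices then follow from the Jacobi identity.

The second main result of [Gr, Theorems 4.7, 4.10] recovers Levine's classification of 4-component links [Le] and treats algebraically split 5-component links. Its proof computes the partial conjugations of [HL] one at a time. Kotorii and Mizusawa [KM] carried out such clasper computations for all 4- and 5-component links. We replace the case analysis of [Gr] by one formula. The resulting Theorem 4.3 contains both of Graff's statements, and also covers a class of $n$-component links for every $n$.

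Several ingredients are borrowed. Recovering a strand from the way it conjugates its meridian is the idea of [HL]. Lemma 2.2 is a version of the familiar decomposition into Brunnian pieces. Lemma 2.3 is known in substance [M1, Le]; see Darné [D] for the Lie ring. The first half of Lemma 4.2 is Milnor's cyclic symmetry [M2]. The operators of Section 4 appear in the link relation of Mellor and Thurston [MT], and Lin [Li] computed partial conjugations on triple linking numbers.

Section 2 is pure algebra. Section 3 treats the representation, using only three classical facts about braids. Section 4 treats links and, like [Gr] and [KM], starts from the Markov-type theorem of Habegger–Lin and Hughes.

## 2. Commutator calculus up to link-homotopy

We write $[n]=\{1,\dots,n\}$. The bracket $[a,b]$ means $aba^{-1}b^{-1}$ in a group and $ab-ba$ in a ring.

### 2.1. General definitions

**Definition 2.1.** *Deletions* on a group $G$ are commuting idempotent endomorphisms $r_1,\dots,r_n$ whose composite is trivial. For $S\subset[n]$, let $g_S$ be the image of $g$ under the composite of the $r_j$ with $j\notin S$. Set
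$$G_S=\{g_S : g\in G\},\qquad Z_S=\{g\in G_S : r_j(g)=1\text{ for all }j\in S\}.$$

Three remarks follow directly from the definition.

- If $g\ne1$ and $S$ is minimal with $g_S\neq1$, then $S\neq\emptyset$ and $g_S\in Z_S$.
- For $z\in Z_S$, we have $z_T=z$ if $S\subset T$, and $z_T=1$ otherwise.
- We have $[Z_S,Z_T]\subset Z_{S\cup T}$.

**Lemma 2.2.** *Suppose that each $Z_S$ is central in $G_S$ and is free abelian with a finite basis $\mathcal F_S$. Fix any total order on $\bigcup_S\mathcal F_S$. Then every $g\in G$ is, in exactly one way, an ordered product $\prod c^{e_c}$ with $e_c\in\mathbf Z$.*

We call this product the *normal form* of $g$.

*Proof.* Let $p$ be such a product, with unknown exponents. We solve the equations $p_S=g_S$ by induction on $|S|$. By centrality,
$$p_S=q\prod_{c\in\mathcal F_S}c^{e_c},$$
where $q$ only involves exponents attached to proper subsets of $S$. Once the equations for these subsets hold, $r_j(q)=r_j(g_S)$ for all $j\in S$. Hence $q^{-1}g_S\in Z_S$, and the equation for $S$ has exactly one solution $(e_c)_{c\in\mathcal F_S}$. ∎

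### 2.2. The reduced free group

The group $RF_n$ has generators $x_1,\dots,x_n$, and its relations say that each $x_j$ commutes with all its conjugates. It has deletions $r_j\colon x_j\mapsto1$. The kernel $N_j$ of $r_j$ is the normal closure of $x_j$, and is abelian.

Let $\mathcal A$ be the quotient of $\mathbf Z\langle X_1,\dots,X_n\rangle$ by the monomials with a repeated variable. Let $\mathcal A_S$ be the further quotient by the $X_j$ with $j\notin S$. The ideal $\mathfrak m_j$ generated by $X_j$ has square zero, so $1+\mathfrak m_j$ is an abelian normal subgroup of $\mathcal A^\times$. Thus $x_j\mapsto1+X_j$ defines a homomorphism $M\colon RF_n\to\mathcal A^\times$.

Put $\mu(w)=M(w)-1$. For $u,v\in N_j$ we have $\mu(u)\in\mathfrak m_j$ and
$$\mu(uv)=\mu(u)+\mu(v),\qquad \mu([u,x_k])=[\mu(u),X_k].\tag{1}$$

For a non-empty sequence $\alpha=i_1\dots i_l$ of distinct indices, set
$$[\alpha]=[\cdots[x_{i_1},x_{i_2}],\dots,x_{i_l}],\qquad(\alpha)=[\cdots[X_{i_1},X_{i_2}],\dots,X_{i_l}].$$
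By (1), $\mu([\alpha])=(\alpha)$. Let $\mathcal F$ be the set of such sequences that begin with their smallest entry. The only monomial of $(\alpha)$ beginning with $X_{i_1}$ is $X_{i_1}\cdots X_{i_l}$. Hence the $(\alpha)$ with $\alpha\in\mathcal F$ are linearly independent. They span a lattice $\mathcal V\subset\mathcal A$ of rank $\sum_{l=1}^n\binom nl(l-1)!$.

**Lemma 2.3.** *In $G=RF_n$, the group $Z_S$ is central in $G_S$, and is free abelian on the $[\alpha]$ with $\alpha\in\mathcal F$ of support $S$. Moreover $M$ is injective.*

*Proof.* For $j\in S$, the group $Z_S$ lies in $N_j$ and so commutes with $x_j$. This gives centrality.

Let $s=\min S$, and let $N$ be the normal closure of $x_s$ in $G_S$. For $j\in S$, the map $\delta_j(u)=[u,x_j]$ is an endomorphism of the abelian group $N$, and $\delta_s=0$. Its image lies in $N\cap N_j$, which is stable under every $\delta_k$ and is killed by $\delta_j$. So any composite in which $\delta_j$ occurs twice is zero.

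Conjugation by $x_j^{\pm1}$ is therefore $1\mp\delta_j$. It follows that $N$ is generated by the commutators $[s\,i_2\dots i_l]$ with distinct entries in $S$. They form a basis, since $\mu$ is additive on $N$ and their images are independent. Each $r_j$ kills the basis elements involving $j$ and fixes the others. So $Z_S\subset N$ has the stated basis, and $\mu$ is injective on $Z_S$.

Finally, if $M(w)=1$, then $M(w_S)=1$ for every $S$. Were $w\ne1$, some $w_S$ would be a non-trivial element of $Z_S$, a contradiction. ∎

Fix an order on $\mathcal F$. By Lemmas 2.2 and 2.3, each $w\in RF_n$ has a unique normal form $\prod[\alpha]^{e_\alpha}$. Graff's *linearization map* is $\phi(w)=\sum e_\alpha(\alpha)\in\mathcal V$.

**Corollary 2.4.** *On each $N_j$ we have $\phi=\mu$.*

*Proof.* Apply $r_j$ to the normal form of $w\in N_j$. By uniqueness, $e_\alpha=0$ unless $\alpha$ involves $j$. The remaining factors lie in $N_j$, where $\mu$ is additive. ∎

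## 3. Braids up to link-homotopy

### 3.1. Braid groups

Let $\tilde P_n\subset\tilde B_n$ be the subgroup of pure braids, and let $\sigma_i$ be the Artin generators. For $i<j$, put
$$a_{ij}=a_{ji}=s\,\sigma_i^2s^{-1},\qquad s=\sigma_{j-1}\cdots\sigma_{i+1}.$$
We use the following classical facts [A], [Go], [HL, §1].

**(B1)** The $a_{ij}$ generate $\tilde P_n$. There is an endomorphism $r_k$ of $\tilde P_n$ that kills the $a_{jk}$ and fixes the other generators. It erases strand $k$ and puts it back as a straight strand, entirely on one side of the others. Its kernel is generated by the $a_{jk}$, $j\ne k$.

**(B2)** Each $a_{jk}$ commutes with its conjugates by elements of $\ker r_k$.

**(B3)** Artin's action descends to a homomorphism $\rho\colon\tilde B_n\to\operatorname{Aut}(RF_n)$. The automorphism $\rho(\sigma_i)$ sends
$$x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},$$
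and fixes the other generators.

No injectivity statement is assumed.

**Remark 3.1.** Definition 3.21 of [Gr] has $x_{i+1}\mapsto x_{i+1}x_ix_{i+1}^{-1}$, whereas the matrices computed there correspond to (B3). The two actions are conjugate by the automorphism inverting every $x_j$, which sends $X_j$ to $-X_j$. So the results below hold for both, up to multiplying each basis vector $(i_1\dots i_l)$ by $(-1)^l$.

### 3.2. A faithful linear representation

**Theorem 3.2.** *The formula*
$$\gamma(\beta)(\alpha)=\phi\big(\rho(\beta)[\alpha]\big),\qquad\alpha\in\mathcal F,$$
*defines a homomorphism $\gamma\colon\tilde B_n\to GL(\mathcal V)$, independent of the order on $\mathcal F$.*

*Proof.* The automorphism $\rho(\beta)$ sends $x_j$ to a conjugate of $x_{\pi(j)}$, where the permutation $\pi$ is trivial exactly when $\beta$ is pure. So the assignment $X_j\mapsto\mu(\rho(\beta)x_j)\in\mathfrak m_{\pi(j)}$ defines a ring endomorphism $u\mapsto\beta\cdot u$ of $\mathcal A$. It satisfies $\beta\cdot M(w)=M(\rho(\beta)w)$. Since the $M(x_j)$ generate $\mathcal A$, this is an action of $\tilde B_n$.

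For $\alpha=i_1\dots i_l$, the element $\rho(\beta)[\alpha]$ lies in $N_{\pi(i_1)}$. Corollary 2.4 gives
$$\gamma(\beta)(\alpha)=\mu\big(\rho(\beta)[\alpha]\big)=\beta\cdot(\alpha).$$
Thus $\mathcal V$ is stable under the action, and $\gamma$ is its restriction to $\mathcal V$. ∎

**Theorem 3.3.** *Let $I,J,K$ denote sequences avoiding $i$ and $i+1$, with $I$ non-empty. On the basis of $\mathcal V$, the map $\gamma(\sigma_i)$ is*
$$\begin{array}{lll}
\text{(a)}&(I)&\mapsto(I),\\
\text{(b)}&(J,i,K)&\mapsto(J,i+1,K),\\
\text{(c)}&(i+1,K)&\mapsto(i,K)+(i,i+1,K),\\
\text{(d)}&(I,i+1,K)&\mapsto(I,i,K)+(I,i,i+1,K)-(I,i+1,i,K),\\
\text{(e)}&(I,i,J,i+1,K)&\mapsto(I,i+1,J,i,K),\\
\text{(f)}&(I,i+1,J,i,K)&\mapsto(I,i,J,i+1,K),\\
\text{(g)}&(i,J,i+1,K)&\mapsto\sum_{J'\subset J}(-1)^{|J'|+1}(i,\overline{J'},i+1,J\setminus J',K).
\end{array}$$
*Here $J'$ runs over all subsequences of $J$, and $\overline{J'}$ is $J'$ reversed.*

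*Proof.* The braid $\sigma_i$ acts on $\mathcal A$ by the substitution
$$X_i\mapsto X_{i+1},\qquad X_{i+1}\mapsto X_i+[X_i,X_{i+1}].$$
This gives (a), (b) and (c). It gives (d) by the Jacobi identity
$$[u,[v,w]]=[[u,v],w]-[[u,w],v].\tag2$$
When both $i$ and $i+1$ occur, the term $[X_i,X_{i+1}]$ creates a repeat, so the two indices are simply exchanged. This gives (e) and (f), and shows that the image in (g) is $(i+1,J,i,K)$.

Now $(i+1,J,i)=-[X_i,(i+1,J)]$. Induction on $|J|$ using (2) shows that, for every $u\in\mathcal A$,
$$[u,(i+1,J)]=\sum_{J'\subset J}(-1)^{|J'|}(u,\overline{J'},i+1,J\setminus J'),$$
where the left-normed brackets on the right start with $u$. Taking $u=X_i$ gives (g). ∎

Let $RF^k\subset RF_n$ be the reduced free group on the $x_j$ with $j\neq k$. By (B1) and (B2), $x_j\mapsto a_{jk}$ defines a surjection $\iota_k\colon RF^k\to\ker r_k$. It commutes with $r_j$ for $j\ne k$.

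**Lemma 3.4.** *For $w\in RF^k$, the automorphism $\rho(\iota_kw)$ is the identity modulo $N_k$ and sends $x_k$ to $w^{-1}x_kw$. If $k\in S$ and $\iota_kw$ fixes $X_k$ in $\mathcal A_S$, then $w_S=1$. In particular $\iota_k$ is injective.*

*Proof.* In $RF_n$, the automorphism $\rho(\sigma_i^2)$ sends $x_i$ to $x_{i+1}^{-1}x_ix_{i+1}$ and $x_{i+1}$ to $x_i^{-1}x_{i+1}x_i$, and fixes the other generators. It is thus the identity modulo $N_i$ and modulo $N_{i+1}$. The automorphism $\rho(\sigma_{j-1}\cdots\sigma_{i+1})$ fixes $x_i$ and sends $x_{i+1}$ to $x_j$. Conjugating by it proves the first assertion when $w$ is a generator.

Suppose that the first assertion holds for $w$. Since $N_k$ is abelian, $\rho(\iota_kw)$ sends $v^{-1}x_kv$ to $(wv)^{-1}x_k(wv)$ for every $v$. So the assertion passes to products and inverses.

If $\iota_kw$ fixes $X_k$ in $\mathcal A_S$, then $X_k\,\mu(w_S)=\mu(w_S)X_k$. No monomial on the right begins with $X_k$. Hence $\mu(w_S)=0$, and $w_S=1$ by Lemma 2.3. ∎

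**Theorem 3.5.** *The representation $\gamma$ is injective.*

*Proof.* If $\gamma(\beta)$ is the identity, then $\beta$ fixes every $X_j$, and so $\beta$ is pure. Suppose that $\beta\ne1$. Choose $S$ minimal with $\beta_S\ne1$, and choose $k\in S$. Then $\beta_S\in\ker r_k$, say $\beta_S=\iota_kw$.

By Lemma 3.4, each $a_{ij}$ with $j\notin S$ acts trivially on $\mathcal A_S$. So $\beta_S$ acts on $\mathcal A_S$ as $\beta$ does, and in particular fixes $X_k$. The same lemma gives $w_S=1$. Hence $\beta_S=\iota_k(w_S)=1$, a contradiction. ∎

### 3.3. Comb-braids

A *comb* is a sequence $\alpha=i_1\dots i_l\,m$ of distinct indices, with $l\geq1$, whose first entry is the smallest and whose last entry is the largest. Its *comb-braid* is $c_\alpha=\iota_m([i_1\dots i_l])$. From now on, $Z_S$ refers to the group $\tilde P_n$.

**Corollary 3.6.** *If $|S\cap T|\ge2$, then $Z_S$ and $Z_T$ commute. For any order on combs, each $\beta\in\tilde P_n$ has a unique normal form $\prod c_\alpha^{\nu_\alpha}$.*

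*Proof.* If $j,k\in S\cap T$ are distinct, both groups lie in the abelian group $\iota_k(N_j\cap RF^k)$. Taking $T=\{j,k\}$ shows that $Z_S$ is central in $(\tilde P_n)_S$.

For $k\in S$, the isomorphism $\iota_k$ identifies $Z_{S\setminus\{k\}}(RF_n)$ with $Z_S$. With $k=\max S$, Lemma 2.3 shows that the $c_\alpha$ of support $S$ form a basis of $Z_S$. Now apply Lemma 2.2. ∎

The $\nu_\alpha$ are the *clasp-numbers* of [Gr], where $c_\alpha$ is described as surgery on a comb-clasper [Gr, Proposition 3.25]. We need that description only to match terminology. The $\nu_{ij}$ are the linking numbers.

## 4. Links up to link-homotopy

### 4.1. Partial conjugations

Fix $k$, and write $\beta\in\tilde P_n$ as $g\theta$, with $\theta=r_k(\beta)$ and $g\in\ker r_k$. The *partial conjugation* by $h\in\ker r_k$ replaces $\beta$ by $hgh^{-1}\theta$.

**Theorem 4.1** (Habegger–Lin [HL], Hughes [Hug]). *Every link is link-homotopic to the closure of a pure braid. Two elements of $\tilde P_n$ have link-homotopic closures if and only if they are related by a sequence of partial conjugations.*

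Writing $\beta=\theta g$ instead gives the same set of moves, since $\theta$ normalizes $\ker r_k$. The side chosen in (B1) is immaterial, by reflection in the plane of projection.

For fixed $k$, partial conjugation is an action of $\ker r_k$. It therefore suffices to consider the moves $p_{ki}$ given by $h=a_{ik}$, and their inverses.

Let $\langle u\rangle$ denote the class of $u\in\mathcal A$ modulo the additive span of all $vw-wv$. This quotient is free abelian on the cyclic words without repeats, and $\langle[u,v]w\rangle=\langle u[v,w]\rangle$. For a comb $\alpha=i_1\dots i_l\,m$, put
$$t_\alpha=\langle(i_1\dots i_l)X_m\rangle.$$
These elements are independent, since a cyclic word can be written in just one way with its largest letter last. Let $\mathcal T$ be their span. Fix any order on combs. Then
$$\nu(\beta)=\sum\nu_\alpha t_\alpha$$
is a bijection $\tilde P_n\to\mathcal T$, additive on each $Z_S$.

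For $i\neq k$, let $\tau_{ki}$ be the ring automorphism of $\mathcal A$ that fixes the $X_j$ with $j\ne k$ and sends
$$X_k\mapsto M(x_i)^{-1}X_kM(x_i)=X_k+[X_k,X_i].$$
It acts on cyclic words. The operator $D_{ki}=\tau_{ki}-1$ replaces $X_k$ by $[X_k,X_i]$ and kills the words without $X_k$. We have $\tau_{ki}^{-1}=1-D_{ki}$.

**Lemma 4.2.** *Let $b\in Z_S$ and $k\in S$, and write $b=\iota_k(w_k)$. Then*
$$\nu(b)=\langle\mu(w_k)X_k\rangle,\qquad\nu([a_{ik},b])=D_{ki}\,\nu(b)\quad\text{for }i\ne k.$$
*In particular $\tau_{ki}$ preserves $\mathcal T$.*

*Proof.* We may assume $|S|\ge2$. Put $u_k=\mu(w_k)$; all its monomials have support $S\setminus\{k\}$. By Lemma 3.4, $b\cdot X_k=X_k+[X_k,u_k]$.

Every braid fixes $x_1\cdots x_n$, so $b$ fixes the ordered product $\prod_{k\in S}(1+X_k)$ in $\mathcal A_S$. Expanding gives
$$\sum_{k\in S}u_kX_k=\sum_{k\in S}X_ku_k.$$
Thus the coefficient of a monomial in $\sum u_kX_k$ is unchanged by cyclic rotation. Each cyclic word of support $S$ has exactly one representative ending in $X_k$. Hence $\langle u_kX_k\rangle$ does not depend on $k$. For $k=\max S$ it equals $\nu(b)$, by (1).

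Apply this to $[a_{ik},b]=\iota_k([x_i,w_k])\in Z_{S\cup\{i\}}$. We obtain
$$\nu([a_{ik},b])=\langle[X_i,u_k]X_k\rangle=\langle u_k[X_k,X_i]\rangle=D_{ki}\,\nu(b).\qquad∎$$

### 4.2. The classification

Let $\mathcal B_n$ be the set of $\beta\in\tilde P_n$ such that $\nu_\alpha=0$ whenever $\alpha$ has fewer than $n-2$ entries. For $n\le4$ this is all of $\tilde P_n$. For $n=5$ it consists of the braids with algebraically split closure.

**Theorem 4.3.** *Let $n\ge3$. Two braids $\beta,\beta'\in\mathcal B_n$ have link-homotopic closures if and only if $\nu(\beta)$ and $\nu(\beta')$ lie in the same orbit of the group generated by the $\tau_{ki}$.*

*Proof.* Call *factors* the non-trivial terms $b=c_\alpha^{\nu_\alpha}$ of the normal form of $\beta$. Let $E$ be the subgroup generated by the $Z_T$ with $|T|\ge\max(3,n-1)$. It is abelian by Corollary 3.6.

Fix $a=a_{ik}$. For a factor $b$ of support $S$, the commutator $[a,b]$ lies in $Z_{S\cup\{i,k\}}$, and it is trivial if $i,k\in S$. In all cases it lies in $E$.

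*The case $n\neq4$.* By Corollary 3.6, $E$ commutes with every factor. Now $aba^{-1}=[a,b]\,b$, and $\theta=r_k(\beta)$ is the product of the factors not involving $k$. Therefore
$$p_{ki}(\beta)=(a\beta a^{-1})(a\theta a^{-1})^{-1}\theta=\Big(\prod_{b\text{ involves }k}[a,b]\Big)\beta.\tag3$$
The comb-braids occurring in each $[a,b]$ lie in $E$, so they can be moved freely to their places in the normal form. Lemma 4.2 then gives
$$\nu(p_{ki}\beta)=\nu(\beta)+D_{ki}\,\nu(\beta)=\tau_{ki}\,\nu(\beta).\tag4$$
Since $\tau_{ki}$ permutes $\nu(\mathcal B_n)$, the move $p_{ki}$ permutes $\mathcal B_n$. The result follows from Theorem 4.1.

*The case $n=4$.* The only obstruction to the argument above is that a factor $b=a_{kl}^{\nu_{kl}}$ need not commute with the generator $h=[a_{ik},a_{jk}]$ of $Z_{\{i,j,k\}}$, where $\{i,j,k,l\}=[4]$. The commutator $z=[h,b]$ lies in the central subgroup $Z_{[4]}$.

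Let $C$ be the subgroup generated by all these elements $z$. Running the argument modulo $C$ shows that (4) holds modulo $\nu(C)$. The group $C$ depends only on the linking numbers, which neither $p_{ki}$ nor $\tau_{ki}$ changes. So it suffices to realize the translation by $\nu(z)$ both by a partial conjugation and by a product of the $\tau$'s.

The commutator of $h$ with any factor is central, so (3) holds with $h$ in place of $a$. Among the factors involving $k$, only $b$ can fail to commute with $h$. Thus partial conjugation by $h\in\ker r_k$ multiplies $\beta$ by $z$. With $u=[X_i,X_j]$, Lemma 4.2 shows that this adds to $\nu(\beta)$ the element
$$\nu(z)=\nu_{kl}\langle[u,X_l]X_k\rangle=\nu_{kl}\langle X_l[X_k,u]\rangle.$$

On the other hand, $[\tau_{ki},\tau_{kj}]$ fixes all variables except $X_k$, which it sends to
$$M([x_i,x_j])^{-1}X_k\,M([x_i,x_j])=X_k+[X_k,u].$$
The only term of $\nu(\beta)$ involving $k$ but neither $i$ nor $j$ is $\nu_{kl}\langle X_lX_k\rangle$. So this automorphism also adds $\nu(z)$. ∎

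It remains to write the $\tau_{ki}$ in coordinates. For fixed $i$ we have $D_{ki}D_{li}=0$, and $\sum_{k\ne i}D_{ki}$ is the map $u\mapsto[u,X_i]$, which vanishes on cyclic words. Hence $\prod_{k\ne i}\tau_{ki}=1$ on $\mathcal T$. *For each $i$, one generator $\tau_{ki}$ can therefore be omitted.*

Each entry below is obtained from antisymmetry, the identity (2) and $\langle[u,v]w\rangle=\langle u[v,w]\rangle$. For example,
$$D_{14}t_{123}=\langle[[X_1,X_4],X_2]X_3\rangle=-\langle[X_1,[X_2,X_3]]X_4\rangle=t_{1324}-t_{1234}.$$
In the tables we write $\alpha$ for $t_\alpha$, and basis vectors not listed are sent to zero. A row $\pm D$ stands for the move $\nu\mapsto\nu\pm D\nu$.

#### 4.2.1. The 4-component case

We omit $\tau_{41},\tau_{32},\tau_{23},\tau_{14}$.

| Operator | Values |
|---|---|
| $D_{12}$ | 13 ↦ 123; 14 ↦ 124; 134 ↦ 1234 |
| $D_{13}$ | 12 ↦ −123; 14 ↦ 134; 124 ↦ 1324 |
| $-D_{21}$ | 23 ↦ 123; 24 ↦ 124; 234 ↦ 1234 |
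| $-D_{24}$ | 12 ↦ −124; 23 ↦ 234; 123 ↦ 1324 |
| $D_{31}$ | 23 ↦ 123; 34 ↦ −134; 234 ↦ 1324 |
| $D_{34}$ | 13 ↦ 134; 23 ↦ 234; 123 ↦ 1234 |
| $-D_{42}$ | 14 ↦ 124; 34 ↦ −234; 134 ↦ 1324 |
| $-D_{43}$ | 14 ↦ 134; 24 ↦ 234; 124 ↦ 1234 |

For instance, the first move adds $\nu_{13}$ to $\nu_{123}$, $\nu_{14}$ to $\nu_{124}$, and $\nu_{134}$ to $\nu_{1234}$. Row for row, this is Table 3 of [Gr].

**Corollary 4.4** ([Le], [Gr, Theorem 4.7]). *Two pure 4-strand braids have link-homotopic closures if and only if their clasp-numbers are related by these eight moves and their inverses.*

#### 4.2.2. The algebraically split 5-component case

We omit $\tau_{51},\tau_{42},\tau_{23},\tau_{34},\tau_{15}$, and restrict to combs with at least three entries.

| Operator | Values |
|---|---|
| $D_{12}$ | 134 ↦ 1234; 135 ↦ 1235; 145 ↦ 1245; 1345 ↦ 12345; 1435 ↦ 12435 |
| $D_{13}$ | 124 ↦ 1324; 125 ↦ 1325; 145 ↦ 1345; 1245 ↦ 13245; 1425 ↦ 13425 |
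| $D_{14}$ | 123 ↦ 1324 − 1234; 125 ↦ 1425; 135 ↦ 1435; 1235 ↦ 14235; 1325 ↦ 14325 |
| $-D_{21}$ | 234 ↦ 1234; 235 ↦ 1235; 245 ↦ 1245; 2345 ↦ 12345; 2435 ↦ 12435 |
| $D_{24}$ | 123 ↦ −1324; 125 ↦ 1245 − 1425; 235 ↦ 2435; 1235 ↦ 12435 − 14235; 1325 ↦ 13245 − 13425 |
| $-D_{25}$ | 123 ↦ 1325; 124 ↦ 1425; 234 ↦ 2345 − 2435; 1234 ↦ 13425 − 14325; 1324 ↦ 13425 |
| $D_{31}$ | 234 ↦ 1324; 235 ↦ 1325; 345 ↦ −1345; 2345 ↦ 13245; 2435 ↦ 13245 − 13425 |
| $-D_{32}$ | 134 ↦ 1234 − 1324; 135 ↦ 1235 − 1325; 345 ↦ 2345; 1345 ↦ 12345 − 13245; 1435 ↦ 14235 − 14325 |
| $-D_{35}$ | 123 ↦ −1235; 134 ↦ 1435; 234 ↦ 2435; 1234 ↦ 12435; 1324 ↦ 12435 − 14235 |
| $D_{41}$ | 234 ↦ 1234 − 1324; 245 ↦ 1425; 345 ↦ 1435; 2345 ↦ 14235 − 14325; 2435 ↦ 14235 |
| $-D_{43}$ | 124 ↦ 1234; 145 ↦ 1345 − 1435; 245 ↦ 2345 − 2435; 1245 ↦ 12345 − 12435; 1425 ↦ 13425 − 14325 |
| $D_{45}$ | 124 ↦ 1245; 134 ↦ 1345; 234 ↦ 2345; 1234 ↦ 12345; 1324 ↦ 13245 |
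| $-D_{52}$ | 135 ↦ 1325; 145 ↦ 1425; 345 ↦ 2435 − 2345; 1345 ↦ 13425; 1435 ↦ 14325 |
| $-D_{53}$ | 125 ↦ 1235; 145 ↦ 1435; 245 ↦ 2435; 1245 ↦ 12435; 1425 ↦ 14235 |
| $-D_{54}$ | 125 ↦ 1245; 135 ↦ 1345; 235 ↦ 2345; 1235 ↦ 12345; 1325 ↦ 13245 |

Row for row, this is Table 5 of [Gr].

**Corollary 4.5** ([Gr, Theorem 4.10]). *Two pure 5-strand braids with vanishing linking numbers have link-homotopic closures if and only if their clasp-numbers are related by these fifteen moves and their inverses.*
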